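\documentclass[english,12pt]{smfart}

\usepackage[english]{babel}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Qp{\Q_p}
\def\Kbar{\overline{K}}
\def\vL{{\rm val}_L}
\def\val{{\rm val}}
\def\dom{{\rm dom}}
\def\Fil{{\rm Fil}}
\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}
\def\mat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{definit}{Definition}[section]
\newtheorem{prop}[definit]{Proposition}
\newtheorem{lem}[definit]{Lemma}
\newtheorem{thm}[definit]{Theorem}
\newtheorem{cor}[definit]{Corollary}
\newtheorem{rem}[definit]{Remark}

\title[An explicit admissible pair]{An explicit admissible pair for $p$-adic unramified functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuil and Schneider determined, for any split reductive group, which highest weights and Satake parameters come from an admissible pair in the dual group. We give an elementary proof of their theorem by writing down such a pair. Its Frobenius is the Satake parameter multiplied by one element of each negative simple root group. Up to conjugation by a Borel subgroup this is a generalized companion matrix with integral parameters, and admissibility becomes a one-line estimate on eigenvectors. No Harder-Narasimhan filtration, tensor product theorem or generic choice is involved. We also prove, without completing the Hecke algebra, that an invariant norm implies the existence of an admissible pair.
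\end{abstract}

\begin{altabstract}
Breuil et Schneider ont d\'etermin\'e, pour tout groupe r\'eductif d\'eploy\'e, les plus hauts poids et les param\`etres de Satake qui proviennent d'une paire admissible dans le groupe dual. On donne une preuve \'el\'ementaire de leur th\'eor\`eme en exhibant une telle paire. Son Frobenius est conjugu\'e, sous un sous-groupe de Borel, \`a une matrice compagnon g\'en\'eralis\'ee \`a param\`etres entiers, et l'admissibilit\'e se ram\`ene \`a une estimation imm\'ediate sur les vecteurs propres. On montre aussi, sans compl\'eter l'alg\`ebre de Hecke, qu'une norme invariante entra\^ine l'existence d'une paire admissible.
\end{altabstract}

\maketitle

\tableofcontents

\section{Introduction and notations}

Let $\bG$ be a split connected reductive group over a $p$-adic field. In \cite{BS}, Breuil and Schneider attach a locally algebraic representation to a highest weight $\xi$ and a point $\zeta$ of the dual torus, and they relate these data to crystalline Galois parameters. Their main theorem is \cite[Th.7.2]{BS}, which contains \cite[Th.6.3]{BS}. It says that the dual group has an admissible pair $(\nu,b)$, with $\nu$ of the type prescribed by $\xi$ and with $b$ of semisimple part $\zeta$, exactly when the valuation of $\zeta$ lies in a certain polytope. They also show that an invariant norm on the representation forces the valuation of $\zeta$ into this polytope. We give direct proofs of both statements, with no restriction on the group or on $\zeta$ and without enlarging the coefficient field.

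The difficult point is the existence of the pair, because admissibility is a condition on all representations of the dual group at once. For this, \cite{BS} refers to the proof of \cite[Prop.6.1]{ST}, which builds on the method of Fontaine and Rapoport (\cite[Th.3]{FR}). In that method the filtration is chosen generically. If it is not admissible, the Harder-Narasimhan filtrations define a proper parabolic subgroup, and transversality leads to a contradiction. To obtain the parabolic subgroup one needs the Tannakian formalism and the theorem of Faltings and Totaro on tensor products (\cite{To}). For general linear groups the results of \cite{BS} have since been extended to arbitrary weights by Hellmann (\cite{He}) and to the de Rham case by Hu (\cite{Hu}).

Our proof imitates the familiar description of two dimensional crystalline representations by the Frobenius matrix:
$$\begin{pmatrix}0&-1\\p^{h}&a\end{pmatrix}=\begin{pmatrix}0&-1\\1&a\end{pmatrix}\begin{pmatrix}p^{h}&0\\0&1\end{pmatrix},\qquad |a|\leq 1.$$
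The first factor is integral and the second one acts through the Hodge cocharacter. This remains true in every representation, so that no theorem on tensor products is needed. In section 2 we reduce admissibility to an inequality for eigenvectors. In section 3 we multiply one such integral matrix for each simple root, adjust the parameters by a contraction argument, and conjugate the result into an explicit rational form. The theorem follows in section 4. Section 5 treats invariant norms.

Several ingredients have a history. The estimate in section 4 is the easy half of Laffaille's theorem, that a strongly divisible lattice implies admissibility (\cite{La}, see also \cite{Co}). The companion elements of section 3 form a translate of Steinberg's cross-section (\cite{St}). Lemma \ref{companion} is close to the non-emptiness criteria for generalized affine Springer fibers (\cite{KV}), a subject in which the cross-section is used by Bouthier and Chi (\cite{Bo}, \cite{Ch}). Lemma \ref{bruhat} is a variant of results in \cite[\S8]{St}, and its proof is the untwisted form of an argument of Lusztig (\cite[\S2]{Lu}). Both lemmas are proved here in full. The triangularity argument in section 5 is in the spirit of \cite[\S3]{ST}; another approach to the inequalities obtained there is \cite[Lem.4.4.2]{Em}. What we have not found in the literature is the resulting proof of the theorem and the explicit pair which it provides.

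The notations follow \cite{BS}. Thus $L$ and $K$ are finite extensions of $\Qp$, and $\sigma$ runs over the $\Qp$-embeddings $L\hookrightarrow K$, of which there are assumed to be $[L:\Qp]$. The residue field of $L$ has $q=p^f$ elements and $L_0$ is the maximal unramified subfield of $L$. On an algebraic closure $\Kbar$ of $K$ we use the valuation with $\vL(q)=[L:\Qp]$ and the absolute value $|x|_L:=q^{-\vL(x)}$.

Let $\bG$ be split over $L$, with a split maximal torus $\bT$, a Borel subgroup $\bT\mathbf N$, simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$ and simple reflections $s_1,\dots,s_r$. Let $\eta$ be half the sum of the positive roots, and let $\bG'\supseteq\bT'$ be the dual group and the dual torus over $K$. We write additively the groups:
$$\Lambda:=X_*(\bT)=X^*(\bT'),\qquad V_\Q:=X^*(\bT)\otimes\Q=X_*(\bT')\otimes\Q.$$
The surjection $\val:\bT'(\Kbar)\rightarrow V_\Q$ is defined by $\langle\val(\zeta),\lambda\rangle=\vL(\lambda(\zeta))$. Let $\Lambda^{--}\subseteq\Lambda$ be the set of antidominant elements and $z^\dom$ the dominant $W$-conjugate of $z\in V_\Q$. We write $z\leq z'$ if $z'-z$ is a non-negative combination of the $\alpha_i$. By duality of cones:
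\begin{equation}\label{order}
z\leq z'\ \Longleftrightarrow\ \langle z,\lambda\rangle\geq\langle z',\lambda\rangle\ \text{ for all }\lambda\in\Lambda^{--}.
\end{equation}
For $\lambda\in\Lambda^{--}$, let $E(\lambda)$ be the irreducible representation of $\bG'$ of \emph{lowest} weight $\lambda$. Its weights are permuted by $W$ and differ from $\lambda$ by sums of positive roots of $\bG'$. Hence:
\begin{equation}\label{lowest}
\min\{\langle z,\lambda'\rangle:\lambda'\text{ a weight of }E(\lambda)\}=\langle z^\dom,\lambda\rangle .
\end{equation}
Finally, we fix Chevalley forms over $\Z$ of our split groups. Every rational representation in characteristic zero has a basis of weight vectors in which it is defined over $\Z$ (\cite[II.1, II.8.3]{Ja}). We call this an \emph{integral basis}.

\section{Admissible pairs}

We recall the definition from \cite[\S\S6-7]{BS} and restate it in terms of eigenvectors.

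Cocharacters are allowed to be fractional. A cocharacter $\nu$ of $\bG'$ over $K$ thus defines a $\Q$-grading on every rational representation $E$. Let $\Fil^m_\nu E$ be the sum of the pieces of degree $\geq m$ and, for $x\neq0$ in $E$, put:
$$\deg_\nu(x):=\max\{m: x\in\Fil^m_\nu E\}.$$
If $\nu\in V_\Q$, this is the minimum of $\langle\nu,\lambda\rangle$ over the weights $\lambda$ occurring in $x$.

Consider a pair $(\nu,b)$ where $\nu=(\nu_\sigma)_\sigma$ is a family of such cocharacters and $b\in\bG'(K)$. It makes $D:=L_0\otimes_{\Qp}E$ into a filtered isocrystal. Namely, $D$ is a product of $f$ copies of $E$, which the Frobenius $\varphi$ permutes cyclically, once by means of $b$ and otherwise by the identity. In particular $\varphi^f=1\otimes b$. The filtration on $L\otimes_{L_0}D=\prod_\sigma E$ is $\prod_\sigma\Fil_{\nu_\sigma}E$. For a $\varphi$-stable $L_0$-subspace $D_1\subseteq D$ with the induced filtration, one puts:
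$$t_H(D_1):=\sum_m m\dim_L{\rm gr}^m(L\otimes_{L_0}D_1),\qquad t_N(D_1):=\frac{\vL(\det_{L_0}(\varphi^f|D_1))}{[L:\Qp]}.$$

\begin{definit}
The pair $(\nu,b)$ is $L$-admissible if, for every $K$-rational representation $E$ of $\bG'$, one has $t_H(D_1)\leq t_N(D_1)$ for all such $D_1$, with equality for $D_1=D$.
\end{definit}

This property is invariant under simultaneous conjugation of $\nu$ and $b$ by $\bG'(K)$.

\begin{lem}\label{eigen}
The pair $(\nu,b)$ is $L$-admissible if and only if, for every $K$-rational representation $E$ and every non-zero $x\in E$ with $bx=\beta x$, $\beta\in K$, one has:
\begin{equation}\label{ineq}
\sum_\sigma\deg_{\nu_\sigma}(x)\leq\vL(\beta).
\end{equation}
\end{lem}
\begin{proof}
As in \cite[Prop.3.1.1.5]{BM}, only the $K$-stable $D_1$ need to be tested. Indeed, the function $\Delta:=t_H-t_N$ takes finitely many values and satisfies $\Delta(D_1+D_2)+\Delta(D_1\cap D_2)\geq \Delta(D_1)+\Delta(D_2)$. So there is a largest $D_1$ on which it is maximal, and this one is preserved by $K^\times$.

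The $K$-stable $D_1$ are the $L_0\otimes_{\Qp}E_1$ for the $b$-stable subspaces $E_1\subseteq E$. Let $n:=\dim_KE_1$ and let $x$ span the line $\bigwedge^nE_1\subseteq\bigwedge^nE$. Then $x$ is an eigenvector of $b$ with eigenvalue $\beta=\det(b|E_1)$, and:
$$t_H(D_1)=[K:L]\sum_\sigma\deg_{\nu_\sigma}(x),\qquad t_N(D_1)=[K:L]\,\vL(\beta).$$
Hence the inequalities $t_H\leq t_N$, for all $E$, are equivalent to the inequalities (\ref{ineq}), for all $E$. The equality for $D$ follows by applying (\ref{ineq}) to the one dimensional representation $\det E$ and to its dual.
\end{proof}

\section{Companion elements in the dual group}

We show here that a certain explicit element is conjugate, under a Borel subgroup, to the product of an integral element and a torus element of prescribed valuation. In this section we work over $\Kbar$ and put $G':=\bG'(\Kbar)$ and $T':=\bT'(\Kbar)$.

Let $B$ and $B^-=N^-T'$ be the positive and the negative Borel subgroup of $G'$. Let $\theta_i:{\rm SL}_2\rightarrow\bG'$ be the homomorphism, defined over $\Z$, attached to the $i$-th simple root of $\bG'$. It restricts to $\alpha_i$ on the diagonal torus and maps upper triangular matrices to $B$. We put $x_i(y):=\theta_i\mat{1}{0}{y}{1}\in N^-$ and, for $a=(a_1,\dots,a_r)\in\Kbar^r$:
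$$u:=x_1(1)\cdots x_r(1),\qquad k(a):=\theta_1\begin{pmatrix}0&-1\\1&a_1\end{pmatrix}\cdots\,\theta_r\begin{pmatrix}0&-1\\1&a_r\end{pmatrix}.$$
Note that $u\in\bG'(K)$ and that the $i$-th factor of $k(a)$ lies in $Bs_iB$.

\begin{lem}\label{companion}
Let $z\in V_\Q$ be strictly dominant and let $\zeta\in T'$ satisfy $\val(\zeta)^\dom\leq z$. Then there are $t\in T'$ with $\val(t)=z$ and $a\in\Kbar^r$ with all $|a_i|_L\leq1$ such that the semisimple part of $k(a)t$ is conjugate to $\zeta$.
\end{lem}
\begin{proof}
We may lift $\zeta$ and the $\theta_i$ to a finite central cover of $G'$, which does not change $V_\Q$. So we may assume that $G'$ is the product of a torus and a simply connected semisimple group. By hypothesis $\val(\zeta)$ and $z$ have the same component on the first factor, and there we take $t$ equal to $\zeta$. We are thus reduced to the case where $G'$ is semisimple and simply connected.

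Define $\lambda_i\in\Lambda^{--}$ by $\langle\alpha_j,\lambda_i\rangle=-\delta_{ij}$, so that the $E(\lambda_i)$ are the fundamental representations. Two elements with the same traces on all of them have conjugate semisimple parts (\cite[6.1, 6.6]{St}). We choose any $t$ with $\val(t)=z$, and we have to solve:
\begin{equation}\label{traces}
\lambda_i(t)^{-1}{\rm tr}\big(k(a)t\,|\,E(\lambda_i)\big)=\lambda_i(t)^{-1}{\rm tr}\big(\zeta\,|\,E(\lambda_i)\big),\qquad 1\leq i\leq r.
\end{equation}
Let $\mathcal O$ be the ring of integers of a finite extension of $K$ over which $t$ and $\zeta$ are rational, and $\mathfrak m$ its maximal ideal. By (\ref{lowest}) and (\ref{order}), the eigenvalues of $\zeta$ on $E(\lambda_i)$ have valuation $\geq\langle z,\lambda_i\rangle$. So the right hand side $c_i$ of (\ref{traces}) lies in $\mathcal O$.

Take an integral basis of $E(\lambda_i)$, with lowest weight vector $v$ and corresponding coordinate form $v^*$. The matrix of $k(a)$ has entries in $\Z[a_1,\dots,a_r]$. The matrix of $\lambda_i(t)^{-1}t$ is diagonal, with entry $1$ at $v$ and, as $z$ is strictly dominant, with all other entries in $\mathfrak m$. The left hand side of (\ref{traces}) is therefore a polynomial over $\mathcal O$ which is congruent modulo $\mathfrak m$ to $v^*(k(a)v)$. For $j\neq i$, the group $\theta_j({\rm SL}_2)$ fixes $v$ and $v^*$, since these are a lowest and a highest vector of weight zero for it. Under $\theta_i({\rm SL}_2)$, the vector $v$ is the second basis vector of a standard representation. Hence $v^*(k(a)v)=a_i$, and (\ref{traces}) reads:
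$$a_i+\varepsilon_i(a)=c_i\qquad\text{with }\varepsilon_i\in\mathfrak m[a_1,\dots,a_r].$$
The map $a\mapsto(c_i-\varepsilon_i(a))_i$ is a contraction of $\mathcal O^r$, and its fixed point is a solution.
\end{proof}

\begin{lem}\label{bruhat}
Let $c=g_1\cdots g_rt$ with $g_i\in Bs_iB$ and $t\in T'$. If the semisimple part of $c$ is conjugate to $\zeta\in T'$, then $c$ is conjugate to $u\zeta$ by an element of $B$.
\end{lem}
\begin{proof}
The element $c$ is conjugate to $n\zeta$ for some unipotent $n$ in the connected centralizer of $\zeta$. This centralizer is reductive and meets $B^-$ in a Borel subgroup (\cite[\S2.2]{Hum}), so we may take $n\in N^-$. Fix $g\in G'$ with $gcg^{-1}\in N^-\zeta$.

For $0\leq j\leq r$, define $w(j)\in W$ by $gg_1\cdots g_j\in B^-w(j)B$. We use the multiplication rule for Bruhat cells, translated by the longest element of $W$:
$$B^-wB\cdot Bs_jB=\begin{cases}B^-ws_jB&\text{if }\ell(ws_j)<\ell(w),\\ B^-ws_jB\cup B^-wB&\text{if }\ell(ws_j)>\ell(w).\end{cases}$$
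It shows that $w(j)$ is $w(j-1)$ or $w(j-1)s_j$. But $w(r)=w(0)$ because $gg_1\cdots g_r=(gcg^{-1})gt^{-1}$, and a non-empty product of distinct simple reflections is never trivial. So all the $w(j)$ are equal to the same $w$. The rule now gives $\ell(ws_j)>\ell(w)$ for every $j$, that is, $w=1$.

Multiplying $g$ on the left by an element of $N^-$, we may therefore assume that $g\in B$, and we can write $gg_1\cdots g_j\in n_jB$ with $n_j\in N^-$ and $n_0=1$. Then $n_{j-1}^{-1}n_j\in N^-\cap Bs_jB$. As the parabolic subgroup $B\cup Bs_jB$ meets $N^-$ in $x_j(\Kbar)$, we get $n_{j-1}^{-1}n_j=x_j(y_j)$ with $y_j\neq0$. Since $gcg^{-1}$ lies in $n_rB\cap N^-\zeta$, we obtain:
$$gcg^{-1}=n_r\zeta=x_1(y_1)\cdots x_r(y_r)\zeta.$$
The simple roots of $G'$ are linearly independent, so a further conjugation by $T'$ makes all the $y_j$ equal to $1$.
\end{proof}

\section{Existence of admissible pairs}

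We can now prove the theorem, in a slightly more general and more precise form than in \cite{BS}.

\begin{thm}\label{main}
Let $\mu=(\mu_\sigma)_\sigma$ be a family of dominant elements of $V_\Q$ such that $\mu_L:=\sum_\sigma\mu_\sigma$ is strictly dominant, and let $\zeta\in\bT'(K)$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is an $L$-admissible pair $(\nu,b)$ such that each $\nu_\sigma$ is $\bG'(K)$-conjugate to $\mu_\sigma$ and $b$ has semisimple part $\zeta$;
\item[(ii)] $\val(\zeta)^\dom\leq\mu_L$;
\item[(iii)] the pair $(\mu,u\zeta)$ is $L$-admissible.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i) and let $\lambda\in\Lambda^{--}$. On $E(\lambda)$, the elements $b$ and $\zeta$ have the same eigenvalues. These lie in $K$, and by (\ref{lowest}) one of them has valuation $\langle\val(\zeta)^\dom,\lambda\rangle$. Again by (\ref{lowest}), every non-zero $x\in E(\lambda)$ has $\deg_{\nu_\sigma}(x)\geq\langle\mu_\sigma,\lambda\rangle$. Lemma \ref{eigen} gives $\langle\mu_L,\lambda\rangle\leq\langle\val(\zeta)^\dom,\lambda\rangle$, and (ii) follows from (\ref{order}).

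Assume (ii). By Lemmas \ref{companion} and \ref{bruhat} we have $u\zeta=g\,k(a)t\,g^{-1}$ with $g\in B$, $\val(t)=\mu_L$ and $|a_i|_L\leq1$. Let $x$ be an eigenvector of $u\zeta$ in a representation $E$, with eigenvalue $\beta$, and put $m:=\deg_{\mu_L}(x)$. As $\mu_L$ is dominant, $B$ preserves $\Fil^m_{\mu_L}E\otimes_K\Kbar$, so this space contains $y:=g^{-1}x$. For the sup-norm with respect to an integral basis we obtain:
$$|\beta|_L\,\|y\|=\|k(a)ty\|\leq\|ty\|\leq q^{-m}\|y\|.$$
Since a sum of minima is at most the minimum of the sums, it follows that $\sum_\sigma\deg_{\mu_\sigma}(x)\leq m\leq\vL(\beta)$. By Lemma \ref{eigen} this proves (iii).

Assume (iii). To get (i) it suffices to conjugate $u\zeta$, over $K$, to an element $n\zeta$ where $n\in N^-$ commutes with $\zeta$. We use the coordinates on $N^-$ given by its root groups $x_\gamma$. Conjugating an element $n\zeta$ by $x_\gamma(y)$ adds $(1-\gamma(\zeta))y$ to the $\gamma$-coordinate of $n$, and otherwise changes only coordinates of greater absolute height. Starting from $n=u$ and proceeding by increasing absolute height, we can thus remove all the coordinates with $\gamma(\zeta)\neq1$, using only elements $y\in K$.
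\end{proof}

A dominant weight $\widetilde\xi$ of $({\rm Res}_{L/\Qp}\bG)_K$ is a family $(\xi_\sigma)_\sigma$ of dominant elements of $X^*(\bT)$. Put $\xi_L:=\sum_\sigma\xi_\sigma$ and $\eta_L:=[L:\Qp]\eta$. In the notations of \cite{BS}, one has $\widetilde\xi\eta=(\xi_\sigma+\eta)_\sigma$, $\widetilde\bG'(K)=\prod_\sigma\bG'(K)$ and:
$$\bT'_{\xi,{\rm norm}}(K)=\{\zeta\in\bT'(K):\val(\zeta)^\dom\leq\xi_L+\eta_L\}.$$
As $\eta$ is strictly dominant, Theorem \ref{main} applies to $\mu=\widetilde\xi\eta$, whether or not $\eta$ is integral. We obtain \cite[Th.6.3, Th.7.2]{BS}:

\begin{cor}\label{BSmain}
Let $\widetilde\xi$ be dominant. A point $\zeta\in\bT'(K)$ belongs to $\bT'_{\xi,{\rm norm}}(K)$ if and only if it is the semisimple part of $b$ for some $L$-admissible pair $(\nu,b)$ with $\nu$ conjugate to $\widetilde\xi\eta$ under $\widetilde\bG'(K)$.
\end{cor}

The construction of a Galois parameter from an admissible pair (\cite[\S\S6-7]{BS}, based on \cite{CF}) applies unchanged to $(\widetilde\xi\eta,u\zeta)$.

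\section{Invariant norms and crystalline representations}

We show that an invariant norm implies condition (ii) of Theorem \ref{main}. In \cite{BS} this is deduced from the description of a completed Hecke algebra as an affinoid algebra. We only use the classical Satake transform. All norms and seminorms are ultrametric.

Let $G$, $T$ and $N$ be the groups of $L$-points of $\bG$, $\bT$ and $\mathbf N$. Let $U\subseteq G$ be a maximal compact subgroup which is special with respect to $T$. Since $\bG$ is split, we may choose the Chevalley form of $(\bG,\bT)$ so that $U=\bG(\mathcal O_L)$. For $\lambda\in\Lambda$, let $t_\lambda\in T$ be the value of $\lambda$ at a uniformizer. We fix $q^{1/2}\in\Kbar$. The normalized Satake transform of an element $\psi$ of the spherical Hecke algebra $\mathcal H:=\mathcal H(G,1_U)$ over $K$ is:
$$S^{\rm norm}(\psi):=\sum_{\lambda\in\Lambda}q^{-\langle\eta,\lambda\rangle}\sum_{n\in N/(N\cap U)}\psi(t_\lambda n)\,[\lambda]\ \in\ \Kbar[\Lambda]^W.$$
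For $\lambda\in\Lambda^{--}$, let $\psi_\lambda$ be the characteristic function of $Ut_\lambda U$ and put $M_\lambda:=q^{-\langle\eta,\lambda\rangle}\sum_{\lambda'\in W\lambda}[\lambda']$. The classical triangularity property (\cite[\S4.2]{Ca}, \cite[\S3]{Gr}) is:
\begin{equation}\label{satake}
S^{\rm norm}(\psi_\lambda)\in M_\lambda+\sum_{\lambda'}\Z M_{\lambda'}
\end{equation}
where $\lambda'$ runs over the finitely many elements of $\Lambda^{--}$ such that $\lambda'-\lambda$ is a non-empty sum of positive coroots of $\bG$.

Let $(\rho,E)$ be the irreducible $\Qp$-rational representation of $G$ over $K$ of highest weight $\widetilde\xi$. It is the tensor product of the representations of highest weights $\xi_\sigma$, on which $G$ acts through the embeddings $\sigma$. The compact induction ${\rm ind}_U^G\rho$ is spanned by the $G$-translates of the functions $f_x$, $x\in E$, supported on $U$ with $f_x(1)=x$. The algebra $\mathcal H$ acts on it $G$-equivariantly through $\psi\mapsto\psi\cdot\rho$, that is, by:
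\begin{equation}\label{action}
\psi*f_x=\sum_{h\in G/U}\psi(h^{-1})\,h\cdot f_{\rho(h^{-1})x}.
\end{equation}
Let $\zeta\in\bT'(\Kbar)$ be such that the character $\omega:=\zeta\circ S^{\rm norm}$ of $\mathcal H$ has values in $K$. This holds for instance if $q^{1/2}\in K$ and $\zeta\in\bT'(K)$. The representation studied in \cite{BS} is:
$$H_{\xi,\zeta}:=K_\omega\otimes_{\mathcal H}{\rm ind}_U^G\rho\ \cong\ \rho\otimes_K(K_\omega\otimes_{\mathcal H}{\rm ind}_U^G1).$$
It is non-zero, because averaging over $U$ shows that the $U$-invariants of the last factor are $K_\omega$.

\begin{prop}\label{norm}
If $H_{\xi,\zeta}$ has a non-zero $G$-invariant seminorm, in particular if it has an invariant norm, then $\val(\zeta)^\dom\leq\xi_L+\eta_L$.
\end{prop}
\begin{proof}
Let $\lambda\in\Lambda^{--}$. We give $E$ the sup-norm for a tensor product of integral bases. This norm is $U$-invariant, and the diagonal matrix $\rho(t_\lambda)$ has norm $q^{-\langle\xi_L,\lambda\rangle}$. The image of the map $j:E\rightarrow H_{\xi,\zeta}$, $x\mapsto1\otimes f_x$, generates $H_{\xi,\zeta}$, so $0<\|j\|<\infty$. By (\ref{action}) we have $|\omega(\psi_\lambda)|_L\,\|j\|\leq\|j\|\,\|\rho(t_\lambda)\|$, whence:
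$$\vL(\omega(\psi_\lambda))\geq\langle\xi_L,\lambda\rangle.$$
Inverting (\ref{satake}) expresses $\zeta(M_\lambda)$ as a $\Z$-linear combination of values $\omega(\psi_{\lambda'})$ with $\langle\xi_L,\lambda'\rangle\geq\langle\xi_L,\lambda\rangle$. Hence $\vL(\zeta(M_\lambda))\geq\langle\xi_L,\lambda\rangle$. Put $m:=\langle\xi_L+\eta_L,\lambda\rangle$. Applying the last inequality to $n\lambda$, we get:
$$\vL\Big(\sum_{\lambda'\in W\lambda}\lambda'(\zeta)^n\Big)\geq nm\qquad\text{for all }n\geq1.$$
So the Taylor series of the rational function $\sum_{\lambda'\in W\lambda}(1-\lambda'(\zeta)X)^{-1}$ converges on the disc $\vL(X)>-m$, which therefore contains no pole. In characteristic zero every $\lambda'(\zeta)^{-1}$ is a pole. Thus $\langle\val(\zeta),\lambda'\rangle\geq m$ for all $\lambda'\in W\lambda$, and we conclude by (\ref{order}).
\end{proof}

Together with Theorem \ref{main}, this gives:

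\begin{cor}
If $q^{1/2}\in K$, $\zeta\in\bT'(K)$ and $H_{\xi,\zeta}$ has an invariant norm, then the pair $(\widetilde\xi\eta,u\zeta)$ is $L$-admissible.
\end{cor}

We finish with \cite[Cor.3.3]{BS}, where $q^{1/2}$ need not lie in $K$. Let $G={\rm GL}_{d+1}(L)$ with the lower triangular Borel subgroup, so that $\eta=(j-1-d/2)_j$ and $\xi_\sigma=(a_{1,\sigma}\leq\dots\leq a_{d+1,\sigma})$. Put $i_{j,\sigma}:=-a_{d+2-j,\sigma}-(d+1-j)$. Given $\zeta_1,\dots,\zeta_{d+1}\in K^\times$, the Hecke character used in \cite[\S3]{BS} is the unnormalized Satake transform evaluated at $(q^{1-j}\zeta_j)_j$. It is our $\omega$ for $\zeta:=(q^{-d/2}\zeta_j)_j$.

\begin{cor}\label{crystalline}
If $H_{\xi,\zeta}$ has an invariant norm, then $(L_0\otimes_{\Qp}K)^{d+1}$ carries the structure of an admissible filtered isocrystal such that $\varphi^f$ has semisimple part ${\rm diag}(\zeta_1^{-1},\dots,\zeta_{d+1}^{-1})$ and the jumps of the filtration at $\sigma$ are $i_{1,\sigma}<\dots<i_{d+1,\sigma}$.
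\end{cor}
\begin{proof}
Proposition \ref{norm} gives $(\vL(\zeta_j))_j^\dom\leq\sum_\sigma(a_{j,\sigma}+j-1)_j$. Changing all signs and reversing the order of the coordinates preserves dominance and the relation $\leq$. Hence $(\vL(\zeta_j^{-1}))_j^\dom\leq\sum_\sigma(i_{j,\sigma})_j$. Apply Theorem \ref{main} to $\mu_\sigma:=(i_{j,\sigma})_j$ and the point $(\zeta_j^{-1})_j$ of $\bT'(K)$, and evaluate the pair in (i) on the standard representation.
\end{proof}

By \cite{CF}, this filtered isocrystal comes from a crystalline representation of the Galois group of $L$.

\begin{rem}
{\rm With a suitable numbering of the simple roots, the pair of Theorem \ref{main}(iii) is in this case the following one. The Frobenius is given on the standard basis by $be_j=\zeta_j^{-1}(e_j+e_{j-1})$, where $e_0:=0$. For every $\sigma$, the step of the filtration in degree $i_{j,\sigma}$ is spanned by $e_j,\dots,e_{d+1}$. Neither the matrix nor the flag depends on the weights.}
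\end{rem}

\begin{thebibliography}{Hum}

\bibitem[Bo]{Bo} A. Bouthier, \emph{Dimension des fibres de Springer affines pour les groupes}, Transform. Groups 20 (2015), 615--663.

\bibitem[BM]{BM} C. Breuil, A. M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de ${\rm GL}_2(\Z_p)$ et de ${\rm Gal}(\overline{\Q}_p/\Qp)$ en $\ell=p$}, Duke Math. J. 115 (2002), 205--310.

\bibitem[BS]{BS} C. Breuil, P. Schneider, \emph{First steps towards $p$-adic Langlands functoriality}, J. Reine Angew. Math. 610 (2007), 149--180. Numbering as in arXiv:math/0603499.

\bibitem[Ca]{Ca} P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 111--155.

\bibitem[Ch]{Ch} J. Chi, \emph{The geometry of some generalized affine Springer fibers}, arXiv:1710.11243.

\bibitem[CF]{CF} P. Colmez, J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000), 1--43.

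\bibitem[Co]{Co} C. Cornut, \emph{Mazur's inequality and Laffaille's theorem}, arXiv:1509.00574.

\bibitem[Em]{Em} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 775--839.

\bibitem[FR]{FR} J.-M. Fontaine, M. Rapoport, \emph{Existence de filtrations admissibles sur des isocristaux}, Bull. Soc. Math. France 133 (2005), 73--86.

\bibitem[Gr]{Gr} B. Gross, \emph{On the Satake isomorphism}, in Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. 254 (1998), 223--237.

\bibitem[He]{He} E. Hellmann, \emph{On families of weakly admissible filtered $\varphi$-modules and the adjoint quotient of ${\rm GL}_d$}, Doc. Math. 16 (2011), 969--991.

\bibitem[Hu]{Hu} Y. Hu, \emph{Normes invariantes et existence de filtrations admissibles}, J. Reine Angew. Math. 634 (2009), 107--141.

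\bibitem[Hum]{Hum} J. Humphreys, \emph{Conjugacy classes in semisimple algebraic groups}, Amer. Math. Soc., 1995.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KV]{KV} R. Kottwitz, E. Viehmann, \emph{Generalized affine Springer fibres}, J. Inst. Math. Jussieu 11 (2012), 569--609.

\bibitem[La]{La} G. Laffaille, \emph{Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e}, Bull. Soc. Math. France 108 (1980), 187--206.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976), 101--159.

\bibitem[ST]{ST} P. Schneider, J. Teitelbaum, \emph{Banach-Hecke algebras and $p$-adic Galois representations}, Doc. Math., Extra Volume Coates (2006), 631--684.

\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. I.H.\'E.S. 25 (1965), 49--80.

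\bibitem[To]{To} B. Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math. J. 83 (1996), 79--104.

\end{thebibliography}

\end{document}
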